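\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\Z}{\mathrm{Z}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Bethe upper bound for Potts model partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<q\le 1$, we show that the partition function of the $q$-state Potts model on an arbitrary weighted graph is at most its Bethe approximation. For $q<1$ and bounded degrees, the two have the same exponential growth precisely when there are few short cycles. This determines the largest growth rate of the number of forests, and of the number of acyclic orientations, among $d$-regular graphs, as conjectured by Bencs and Csikv\'ari.
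\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

The usual comparison inequalities for the $q$-state Potts model come from the FKG inequality, which is lost when $q<1$ \cite{Grimmett}. In that range Br\"and\'en and Huh found a concavity property of the partition function, valid for all matroids, and used it to control the number of independent sets of each size \cite{BH18,BH20}. For graphs one expects more. Edges should repel each other, so that closing up cycles costs weight, and the partition function should be largest when the graph looks locally like a tree. Statements of this kind have been derived from conjectural correlation inequalities. Here we prove, with no such hypothesis, that for $0<q\le 1$ the partition function of every graph, with arbitrary edge weights and external fields, is at most the value predicted by its universal covering tree. This value is the Bethe approximation. For the ferromagnetic Potts model with integer $q\ge 2$, Ruozzi proved that the Bethe approximation is instead a lower bound \cite{Ruozzi}.

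All graphs below are finite and simple. The best known instance of the problem concerns the number $\mathrm{F}(G)$ of forests of a graph $G$, that is, the number of independent sets of its matroid. Bencs and Csikv\'ari \cite{BC23} proposed the following counterpart of McKay's bound for spanning trees \cite{McKay}.

\begin{conjecture*}
If $d\ge 3$ and $G$ is a $d$-regular graph with $n$ vertices, then
\[
\mathrm{F}(G)^{1/n}\le \frac{(d-1)^{d-1}}{(d^2-2d-1)^{d/2-1}}.
\]
\end{conjecture*}

The right-hand side is the limit of the left-hand side along any sequence of $d$-regular graphs whose girth tends to infinity \cite{BC22}, so it cannot be lowered. Kahale and Schulman obtained the bound $d+\frac12+O(\frac1d)$ \cite{KS}, and Bencs and Csikv\'ari improved this to $d$ \cite{BC23}. By an argument of Borb\'enyi, Csikv\'ari and Luo on double covers \cite{BCL}, the conjecture would follow if any two edges of a uniformly random forest were negatively correlated, as conjectured in \cite{Kahn,GW}. See \cite{CR,TZa,TZb} for recent work on negative correlation, and \cite{Park} for the model with $q<1$ on trees.

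The conjecture of Bencs and Csikv\'ari is established in Corollary \ref{Forests}. We do not settle the negative correlation conjecture for forests. Its role is played by Theorem \ref{Comparison}, which compares connection probabilities in a graph directly with those in its universal cover.

\section{The Bethe approximation of the partition function}

Let $G=(V,E)$ be a graph with $n$ vertices, and write $N(i)$ for the set of neighbors of $i\in V$. Fix $0<q\le 1$ and edge parameters $p\in[0,1]^E$, and put $s=1-q$. For $a\in[0,1]^V$, the \emph{partition function} of $G$ is
\[
\Z_G(a)=\sum_{A\subseteq E}\ \prod_{e\in A}p_e\prod_{e\notin A}(1-p_e)\prod_{K}\Big(1-s\prod_{i\in K}a_i\Big),
\]
where $K$ runs over the vertex sets of the connected components of $(V,A)$. The vector $a$ encodes an external field, which vanishes at $a=\one=(1,\ldots,1)$. If $p_e=w_e/(1+w_e)$, then
\[
\Z_G(\one)=q^n\prod_{e\in E}(1-p_e)\sum_{A\subseteq E}q^{-\mathrm{rk}(A)}\prod_{e\in A}w_e,
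\]
and the last sum is the multivariate Tutte polynomial of the matroid of $G$.

The Bethe approximation is built from numbers $t_{ij}\in[0,1]$, one for each ordered pair of adjacent vertices. For $x,y\in[0,1]$ and $e\in E$, let
\[
\psi(x,y)=\frac{x}{1-sy(1-x)}\quad\text{and}\quad \varphi_e(x)=p_e\,\psi(x,1-p_e).
\]
The function $\psi$ takes values in $[0,1]$ and is nondecreasing in each argument. The \emph{tree recursion} is the map $T_a$ given by
\[
T_a(t)_{ij}=1-a_i\prod_{k\in N(i)\setminus j}\big(1-\varphi_{ik}(t_{ki})\big).
\]
It is nondecreasing in $t$ and nonincreasing in $a$. Its iterates on the all ones vector therefore decrease to its largest fixed point, which we denote by $t(a)$, and $t(a)$ is nonincreasing in $a$. For a vertex $i$ and an edge $e=ij$, set
\begin{align*}
u_i&=\prod_{k\in N(i)}\big(1-\varphi_{ik}(t_{ki})\big),\\
z_i&=(1-sa_iu_i)\prod_{k\in N(i)}\big(1-s(1-p_{ik})(1-t_{ki})\big),\\
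z_e&=(1-p_e)\big(1-s(1-t_{ij})\big)\big(1-s(1-t_{ji})\big)+p_e\big(1-s(1-t_{ij})(1-t_{ji})\big).
\end{align*}
The numbers $z_i$ and $z_e$ are positive because $s<1$. The \emph{Bethe approximation} of $\Z_G(a)$ is
\[
\B_G(a)=\prod_{i\in V}z_i\Big/\prod_{e\in E}z_e,\quad\text{evaluated at $t=t(a)$.}
\]
This is the usual Bethe functional of the Potts model, written for real $q$ and evaluated at the fixed point belonging to wired boundary conditions on the universal cover. Compare \cite{DMS,BBC}.

\begin{theorem}\label{Bethe}
For every graph $G$, every $0<q\le 1$, and all $p\in[0,1]^E$ and $a\in[0,1]^V$, we have
\[
\Z_G(a)\le \B_G(a).
\]
\end{theorem}

The gap between the two sides is accounted for by short cycles. We say that a sequence of graphs \emph{has few short cycles} if, for each $\ell$, the proportion of vertices lying on a cycle of length at most $\ell$ tends to zero.

\begin{theorem}\label{Equality}
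Fix $0<q<1$, $\delta>0$, and a positive integer $d$. Consider a sequence of graphs $G$ with degrees at most $d$ and edge parameters in $[\delta,1-\delta]$. Then
\[
\frac{1}{|V|}\log\frac{\B_G(\one)}{\Z_G(\one)}\longrightarrow 0
\]
along the sequence if and only if the sequence has few short cycles.
\end{theorem}

Both theorems rest on a local statement, in which the external field competes with a second, arbitrary field. Let $U\subseteq V$ and $b\in[0,1]^U$. Independently, declare each edge $e$ with both ends in $U$ \emph{open} with probability $p_e$, each $i\in U$ \emph{red} with probability $1-a_i$, and each $i\in U$ \emph{blue} with probability $1-b_i$. A vertex may have both colors. The \emph{clusters} are the vertex sets of the connected components formed by the open edges. A cluster is \emph{plain} if none of its vertices is colored. We reweight this product measure in two ways:
\begin{itemize}\itemsep 5pt
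\item $\PP_{U,b}$ is the probability measure obtained by giving each plain cluster the weight $q$.
\item For $i\in U$, $\PP^i_{U,b}$ is the probability measure obtained by giving each plain cluster not containing $i$ the weight $q$.
\end{itemize}
Let $R$ be the set of vertices whose cluster contains a red vertex. With $t=t(a)$, define
\[
\rho_i(U,b)=\PP^i_{U,b}(i\in R)\quad\text{and}\quad
t_i(U)=1-a_i\prod_{k\in N(i)\cap U}\big(1-\varphi_{ik}(t_{ki})\big).
\]
Observe that $t_i(U)$ is nondecreasing in $U$, and that $t_i(V\setminus j)=t_{ij}$ for $j\in N(i)$.

\begin{theorem}\label{Comparison}
For all $U\subseteq V$ and $b\in[0,1]^U$,
\begin{enumerate}[(i)]\itemsep 5pt
\item\label{OnePoint} $\rho_i(U,b)\le t_i(U)$ for every $i\in U$, and
\item\label{Avoid} $\PP_{U,b}(J\cap R=\emptyset)\ge\prod_{i\in J}\big(1-\psi(t_i(U),b_i)\big)$ for every $J\subseteq U$.
\end{enumerate}
\end{theorem}

For $q=1$, the first statement is the familiar comparison of percolation on a graph with percolation on its universal cover; see \cite{BS}. Our proof removes one vertex at a time, as in the path tree arguments of Godsil \cite{Godsil} and Weitz \cite{Weitz}. A removed vertex acts on its neighbors as a blue field. The induction closes because the bound for a vertex involves the blue field at that vertex only, and because the bounds are monotone in $U$. No monotonicity of the probabilities themselves is needed. Theorem \ref{Bethe} then follows by integrating in the external field, an interpolation scheme used for locally tree-like graphs by Dembo, Montanari and Sun \cite{DMS}.

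\begin{lemma}\label{Identities}
Let $i\in U$, let $\rho=\rho_i(U,b)$, and let $\sigma$ be the $\PP^i_{U,b}$-probability that the cluster of $i$ is plain.
\begin{enumerate}[(1)]\itemsep 5pt
\item\label{Unwire} We have $\PP_{U,b}(i\in R)=\rho/(1-s\sigma)$. Moreover, $b_i(1-\rho)-\sigma$ is the $\PP^i_{U,b}$-probability that $i$ is not blue and its cluster contains a blue vertex but no red vertex. In particular,
\[
\PP_{U,b}(i\in R)\le\psi(\rho,b_i).
\]
\item\label{Markov} Under $\PP_{U,b}$, given that the cluster of $i$ is $C$ and contains no red vertex, the configuration on $U\setminus C$ has law $\PP_{U\setminus C,b}$.
\item\label{Recursion} For $k\in U\setminus i$, put $b'_k=b_k(1-p_{ik})$ if $k\in N(i)$ and $b'_k=b_k$ otherwise. Then
\[
1-\rho=a_i\sum_{J\subseteq N(i)\cap U}\pi(J)\ \PP_{U\setminus i,b'}(J\cap R=\emptyset),
\]
where $\pi$ is the law of the random subset of $N(i)\cap U$ that contains each $k$ independently with probability $p_{ik}$.
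\end{enumerate}
\end{lemma}

\begin{proof}
The measure $\PP_{U,b}$ is obtained from $\PP^i_{U,b}$ by giving the weight $q$ to an event of probability $\sigma$, and this event is disjoint from $\{i\in R\}$. This gives the formula in (\ref{Unwire}). Under $\PP^i_{U,b}$, the colors of $i$ do not affect the weight, so they are independent of each other and of all other variables. Hence $b_i(1-\rho)$ is the probability that $i$ is not blue and its cluster has no red vertex, and the rest of (\ref{Unwire}) follows.

Statement (\ref{Markov}) holds because the weight is a product over clusters, and the conditioning involves only the colors in $C$ and the edges meeting $C$.

For (\ref{Recursion}), sample a configuration from $\PP^i_{U,b}$, color blue every $k$ for which $ik$ is open, and delete $i$. The plain clusters of the new configuration are exactly the plain clusters of the old one that do not contain $i$. The new configuration therefore has law $\PP_{U\setminus i,b'}$. Let $R'$ be its set of vertices whose cluster contains a red vertex. Then $i\notin R$ if and only if $i$ is not red and $ik$ is closed for all $k\in N(i)\cap R'$.

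Now condition on the edges inside $U\setminus i$ and on the set of red vertices in $U\setminus i$. This determines $R'$. A cluster meeting $R'$ is never plain, so the states of the edges $ik$ with $k\in R'$ do not affect the weight. These edges are thus conditionally independent, each open with probability $p_{ik}$. It follows that
\[
1-\rho=a_i\ \mathbb{E}\Big[\prod_{k\in N(i)\cap R'}(1-p_{ik})\Big].
\]
The product in brackets is the $\pi$-probability that $J$ is disjoint from $R'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Comparison}]
We prove the two statements together, for all $b$, by induction on $|U|$. There is nothing to prove when $U$ is empty.

Let $i\in U$. For $k\in N(i)\cap U$ we have $t_k(U\setminus i)\le t_{ki}$ and $b'_k\le 1-p_{ik}$. Lemma \ref{Identities}(\ref{Recursion}) and statement (\ref{Avoid}) for $U\setminus i$ give
\begin{align*}
1-\rho_i(U,b)&\ge a_i\sum_J\pi(J)\prod_{k\in J}\big(1-\psi(t_{ki},1-p_{ik})\big)\\
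&=a_i\prod_{k\in N(i)\cap U}\big(1-\varphi_{ik}(t_{ki})\big)=1-t_i(U).
\end{align*}
This is (\ref{OnePoint}) for $U$.

For (\ref{Avoid}), we may assume that $J$ contains a vertex $i$. By (\ref{OnePoint}) and Lemma \ref{Identities}(\ref{Unwire}),
\[
\PP_{U,b}(i\notin R)\ge 1-\psi(t_i(U),b_i).
\]
Condition on the event that the cluster of $i$ is $C$ and has no red vertex. By Lemma \ref{Identities}(\ref{Markov}) and statement (\ref{Avoid}) for $U\setminus C$, the conditional probability that $J\cap R=\emptyset$ is at least
\[
\prod_{k\in J\setminus C}\big(1-\psi(t_k(U\setminus C),b_k)\big)\ge\prod_{k\in J\setminus i}\big(1-\psi(t_k(U),b_k)\big).
\]
Averaging over $C$, we obtain
\begin{equation}\label{Peel}
\PP_{U,b}(J\cap R=\emptyset)\ge\PP_{U,b}(i\notin R)\prod_{k\in J\setminus i}\big(1-\psi(t_k(U),b_k)\big),\tag{a}
\end{equation}
which yields (\ref{Avoid}) for $U$.
\end{proof}

To pass from probabilities to partition functions, we need to differentiate $\B_G$. We will use the inequality
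\begin{equation}\label{Concave}
T_a(\lambda t)_{ij}\ge\lambda\,T_a(t)_{ij}+(1-\lambda)(1-a_i)\quad\text{for $0\le\lambda\le 1$.}\tag{b}
\end{equation}
It holds because $\varphi_e(\lambda x)\ge\lambda\varphi_e(x)$, and because $\prod_k(1-\lambda x_k)$ is a convex function of $\lambda\in[0,1]$ when all $x_k$ are in $[0,1]$.

\begin{lemma}\label{Derivative}
The function $\B_G$ is continuously differentiable on $[0,1)^V$, and
\[
\frac{\partial}{\partial a_i}\log\B_G(a)=-\frac{su_i}{1-sa_iu_i},
\]
where $u_i$ is evaluated at $t(a)$. For every $a\in[0,1]^V$, we have $\B_G(\tau a)\to\B_G(a)$ as $\tau$ increases to $1$.
\end{lemma}

\begin{proof}
Suppose that all entries of $a$ and $a'$ are at most $1-\epsilon$, and let $\gamma=\max_i|a_i-a'_i|$. All entries of $t=t(a)$ and $t'=t(a')$ are at least $\epsilon$. Let $\lambda$ be the largest number in $[0,1]$ with $t'\ge\lambda t$. If $\lambda<1$, then $t'_{ij}=\lambda t_{ij}$ for some $ij$, and \eqref{Concave} gives
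\[
\lambda t_{ij}=T_{a'}(t')_{ij}\ge T_a(\lambda t)_{ij}-\gamma\ge\lambda t_{ij}+(1-\lambda)\epsilon-\gamma.
\]
Thus every entry of $t-t'$ is at most $1-\lambda\le\gamma/\epsilon$. By symmetry, $t(a)$ is locally Lipschitz on $[0,1)^V$.

Next regard $\prod z_i/\prod z_e$ as a smooth function of independent variables $a$ and $t$. For an edge $e=ij$, the variable $t_{ji}$ occurs only in $z_i$ and $z_e$. Expanding both sides shows that
\[
z_e=\big(1-s(1-p_e)(1-t_{ji})\big)\Big(1-s(1-t_{ij})\big(1-\varphi_e(t_{ji})\big)\Big).
\]
Hold all variables other than $t_{ji}$ at a fixed point of $T_a$. Since $T_a(t)_{ij}$ does not involve $t_{ji}$, we then have $a_iu_i=(1-t_{ij})(1-\varphi_e(t_{ji}))$ for every value of $t_{ji}$, and so $z_i/z_e$ does not depend on $t_{ji}$. Hence the gradient in $t$ vanishes at each fixed point. As $t(a)$ is locally Lipschitz, $\B_G$ is differentiable, and only the explicit dependence on $a$ contributes to its derivative. This gives the stated formula, whose right-hand side is continuous in $a$.

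Finally, as $\tau$ increases to $1$, the vector $t(\tau a)$ decreases to a fixed point of $T_a$ that is at least $t(a)$, and hence equal to $t(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bethe}]
Write $\rho_i=\rho_i(V,\one)$ and $t_i=t_i(V)=1-a_iu_i$, and let
\[
g(x)=\frac{sx}{1-sx}.
\]
The normalizing constant of $\PP_{V,\one}$ is $\Z_G(a)$. If $W_i$ is that of $\PP^i_{V,\one}$, then
\[
\Z_G(a)=W_i-sW_i(1-\rho_i).
\]
Here $W_i$ does not depend on $a_i$, and $W_i(1-\rho_i)$ is $a_i$ times a quantity that does not depend on $a_i$. Together with Lemma \ref{Derivative}, this shows that on $[0,1)^V$,
\[
a_i\frac{\partial}{\partial a_i}\log\Z_G=-g(1-\rho_i)\quad\text{and}\quad a_i\frac{\partial}{\partial a_i}\log\B_G=-g(1-t_i).
\]
At $a=0$ all entries of $t(a)$ equal $1$, so $\B_G(0)=1=\Z_G(0)$. Therefore, for any $a\in[0,1]^V$,
\begin{equation}\label{Integral}
\log\frac{\B_G(a)}{\Z_G(a)}=\int_0^1\sum_{i\in V}\frac{g(1-\rho_i)-g(1-t_i)}{\tau}\,d\tau,\tag{c}
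\end{equation}
where $\rho_i$ and $t_i$ are computed for the field $\tau a$. By Theorem \ref{Comparison}, we have $0\le 1-t_i\le 1-\rho_i\le\tau$. Each summand thus lies between $0$ and $s/q$.
\end{proof}

Theorem \ref{Equality} requires two estimates on the loss in Theorem \ref{Comparison}. We keep the notation $\rho_i$ and $t_i$ from the last proof.

\begin{lemma}\label{NoCycle}
Let $a=\tau\one$ with $0<\tau<1$, and let $\epsilon>0$. There is an integer $m$, depending only on $d,q,\tau,\epsilon$, such that $\rho_i\ge t_i-\epsilon$ whenever $G$ has degrees at most $d$ and the ball of radius $m$ about $i$ induces a tree.
\end{lemma}

\begin{proof}
All implied constants depend only on $d,q,\tau$. For adjacent vertices $i,j$ and $m\ge 1$, call $(U,b)$ \emph{$m$-clean at $(i,j)$} if the following hold:
\begin{itemize}\itemsep 3pt
\item the ball of radius $m$ about $i$ in $G$ induces a tree;
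\item $j\notin U$, and $U$ contains the ball of radius $m$ about $i$ in $G\setminus j$;
\item $b_k=1$ for every $k\neq i$ in the latter ball.
\end{itemize}
Let $\lambda_m$ be the largest number in $[0,1]$ such that $\rho_i(U,b)\ge\lambda_mt_{ij}$ in every such situation, for all graphs with degrees at most $d$ and all edge parameters. The sequence $\lambda_m$ is nondecreasing. We show that its limit is $1$.

Given the open edges, a cluster $K$ has no red vertex with $\PP_{U,b}$-probability
\[
\tau^{|K|}\,\frac{1-s\prod_{k\in K}b_k}{1-s\tau^{|K|}\prod_{k\in K}b_k}\le\tau^{|K|}.
\]
If $i\in K$, the corresponding $\PP^i_{U,b}$-probability is $\tau^{|K|}$. When $(U,b)$ is $m$-clean at $(i,j)$, a cluster containing $i$ and a blue vertex other than $i$ has more than $m$ vertices. Lemma \ref{Identities}(\ref{Unwire}) then gives $b_i(1-\rho)-\sigma\le\tau^m$, and hence
\begin{equation}\label{Clean}
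\PP_{U,b}(i\in R)\ge\psi(\lambda_mt_{ij},b_i)-O(\tau^m).\tag{d}
\end{equation}

Suppose that $(U,b)$ is $m$-clean at $(i,j)$ with $m\ge 2$, and let $J\subseteq N(i)\setminus j$. For $k\in N(i)$, call the ball of radius $m-1$ about $k$ in $G\setminus i$ the \emph{branch} of $k$. The branches are pairwise disjoint. For $k\in J$, the pair $(U\setminus i,b')$ is $(m-1)$-clean at $(k,i)$, and $b'_k=1-p_{ik}$. This remains so if vertices of other branches are removed from $U\setminus i$.

Under $\PP_{U\setminus i,b'}$, reveal the clusters of the vertices of $J$ one after another, stopping if a cluster has a red vertex or more than $m$ vertices. At each step, the probability of finding a cluster with more than $m$ vertices and no red vertex is at most $\tau^m$. A cluster with at most $m$ vertices stays in the branch where it started. By Lemma \ref{Identities}(\ref{Markov}), we may therefore apply \eqref{Clean} at each step, with $m-1$ in place of $m$. The result is
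\[
\PP_{U\setminus i,b'}(J\cap R=\emptyset)\le\prod_{k\in J}\big(1-\psi(\lambda_{m-1}t_{ki},1-p_{ik})\big)+O(\tau^m).
\]
Lemma \ref{Identities}(\ref{Recursion}) and \eqref{Concave} now give
\[
\rho_i(U,b)\ge T_a(\lambda_{m-1}t)_{ij}-O(\tau^m)\ge\lambda_{m-1}t_{ij}+(1-\lambda_{m-1})(1-\tau)-O(\tau^m).
\]
Since $1-\tau\le t_{ij}\le 1$, it follows that
\[
\lambda_m\ge\lambda_{m-1}+(1-\lambda_{m-1})(1-\tau)-O(\tau^m),
\]
and so $\lambda_m\to 1$.

If the ball of radius $m$ about $i$ induces a tree, the same computation applies to $(U,b)=(V,\one)$, with $J$ ranging over all subsets of $N(i)$. It gives $\rho_i\ge\lambda_{m-1}t_i-O(\tau^m)$, which proves the lemma.
\end{proof}

\begin{lemma}\label{Cycle}
Let $q<1$, and let $a=\tau\one$ with $\frac13\le\tau\le\frac23$. Suppose that $G$ has degrees at most $d$ and edge parameters in $[\delta,1-\delta]$. If $i$ lies on a cycle of length at most $\ell$, then $\rho_i\le t_i-c$, where $c>0$ depends only on $d,q,\delta,\ell$.
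\end{lemma}

\begin{proof}
Below, $c_1$ and $c_2$ are positive constants depending only on $d,q,\delta,\ell$. Let $k$ and $k'$ be the neighbors of $i$ on the cycle, and let $P$ be the rest of the cycle, a path from $k$ to $k'$. Take $U=V\setminus i$, and let $b'$ be the vector obtained from $b=\one$ in Lemma \ref{Identities}(\ref{Recursion}).

Consider the event that the edges of $P$ are open, all other edges meeting $P$ are closed, no vertex of $P$ is red, $k$ is not blue, and $k'$ is blue. It prescribes at most $(d+2)\ell$ variables, and each prescribed value has probability at least $\min(\delta,\frac13)$ under the product measure. Changing one variable changes the weight by a factor between $q$ and $1/q$. The event therefore has $\PP^k_{U,b'}$-probability at least $c_1$. By Lemma \ref{Identities}(\ref{Unwire}) and the bound $\rho_k(U,b')\le t_{ki}$,
\[
\PP_{U,b'}(k\in R)\le\frac{t_{ki}}{1-s(1-p_{ik})(1-t_{ki})+sc_1}\le\psi(t_{ki},1-p_{ik})-c_2,
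\]
where we used $s>0$ and $t_{ki}\ge\frac13$.

Now apply Lemma \ref{Identities}(\ref{Recursion}). For the sets $J$ containing $k$, use \eqref{Peel} with $k$ as the distinguished vertex, and for the other sets use Theorem \ref{Comparison}(\ref{Avoid}). This gives
\[
1-\rho_i\ge\tau\big(1-\varphi_{ik}(t_{ki})+p_{ik}c_2\big)\prod_{j\in N(i)\setminus k}\big(1-\varphi_{ij}(t_{ji})\big)\ge 1-t_i+\tfrac13c_2\delta^d,
\]
because $1-\varphi_e\ge 1-p_e\ge\delta$ for every edge $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Equality}]
We use \eqref{Integral} with $a=\one$, divided by $|V|$. Suppose that the sequence has few short cycles. Since the degrees are bounded, for each $m$ the proportion of vertices whose ball of radius $m$ induces a tree tends to $1$. By Lemma \ref{NoCycle}, the integrand tends to zero for each $0<\tau<1$. It is bounded by $s/q$, so the integral tends to zero.

Conversely, $g'\ge s$ on $[0,1]$. By Lemma \ref{Cycle}, each vertex on a cycle of length at most $\ell$ contributes at least $sc/3$ to the right-hand side of \eqref{Integral}, and all other contributions are nonnegative. If the left-hand side is $o(|V|)$, then so is the number of such vertices.
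\end{proof}

\section{Consequences}

We first restate the results as an extremal property of covers. Any finite cover of $G$ inherits edge parameters from $G$.

\begin{corollary}\label{Covers}
For $0<q<1$ and $p\in(0,1)^E$, we have
\[
\B_G(\one)=\sup_H\ \Z_H(\one)^{1/m},
\]
where the supremum is over all $m\ge 1$ and all $m$-fold covers $H$ of $G$.
\end{corollary}

\begin{proof}
The iterates of the tree recursion on $H$ are lifted from those on $G$, so $\B_H(\one)=\B_G(\one)^m$. Theorem \ref{Bethe} gives one inequality. Since free groups are residually finite, $G$ has finite covers of arbitrarily large girth, and Theorem \ref{Equality} gives the other.
\end{proof}

For regular graphs the bound is explicit. Let $d\ge 3$, $0\le q\le 1$, and $w>0$. Let $r$ be the smallest solution in $[0,1]$ of
\[
r=\Big(\frac{1-sr+wr}{1-sr+w}\Big)^{d-1},
\]
and define
\[
\Phi_d(q,w)=\frac{(1-sr+w)^d-s(1-sr+wr)^d}{\big((1-sr)^2+w(1-sr^2)\big)^{d/2}}.
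\]
If $\varphi$ denotes $\varphi_e$ for $p_e=w/(1+w)$, then $1-r$ is the largest fixed point of
\[
f(x)=1-(1-\varphi(x))^{d-1}.
\]
The ratio $f(x)/x$ is strictly decreasing on $(0,1]$. Indeed, $\varphi$ is strictly increasing, $\varphi(x)/x$ is nonincreasing, and $(1-(1-y)^{d-1})/y$ is strictly decreasing in $y$. When $q=0$, the ratio tends to $d-1$ as $x\to 0$, so $r<1$ and $\Phi_d(0,w)$ is well defined. We write $k(A)$ for the number of connected components of $(V,A)$.

\begin{corollary}\label{Regular}
If $0<q\le 1$ and $G$ is a $d$-regular graph with $n$ vertices, then
\[
\Big(\sum_{A\subseteq E}q^{k(A)}w^{|A|}\Big)^{1/n}\le\Phi_d(q,w).
\]
For $q<1$, the left-hand side tends to the right-hand side along a sequence of $d$-regular graphs if and only if the sequence has few short cycles.
\end{corollary}

\begin{proof}
Every entry of $t(\one)$ equals $1-r$, so $\B_G(\one)=(1+w)^{-dn/2}\Phi_d(q,w)^n$. Apply Theorems \ref{Bethe} and \ref{Equality}.
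\end{proof}

Let $\mathrm{F}(G,\beta)=\sum_A\beta^{|A|}$, where the sum is over all forests $A$ of $G$.

\begin{corollary}\label{Forests}
Let $G$ be a $d$-regular graph with $n$ vertices, where $d\ge 3$. For $\beta\ge 1/(d-2)$, we have
\[
\mathrm{F}(G,\beta)^{1/n}\le\frac{(d-1)^{d-1}\beta^{d/2}}{\big(d(d-2)\beta-1\big)^{d/2-1}}.
\]
The case $\beta=1$ is the conjecture of Bencs and Csikv\'ari.
\end{corollary}

\begin{proof}
Put $w=q\beta$. A forest $A$ has $k(A)=n-|A|$, so Corollary \ref{Regular} gives
\[
\mathrm{F}(G,\beta)^{1/n}\le\Phi_d(q,q\beta)/q\quad\text{for all $0<q\le 1$.}
\]
For each $x>0$, as $q\to 0$,
\[
\frac{\varphi(qx)}{q}\longrightarrow\frac{\beta x}{1+\beta+x}\quad\text{and}\quad\frac{f(qx)}{qx}\longrightarrow\frac{(d-1)\beta}{1+\beta+x}.
\]
The second limit is larger than $1$ for $x<\eta$ and smaller than $1$ for $x>\eta$, where $\eta=(d-2)\beta-1\ge 0$. Since $f(x)/x$ is decreasing, $(1-r)/q\to\eta$. The numerator of $\Phi_d$ equals $(1-sr+w)^d\big(1-s(1-\varphi(1-r))^d\big)$, and hence
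\[
\lim_{q\to 0}\frac{\Phi_d(q,q\beta)}{q}=\frac{(1+\beta+\eta)^{d-1}(1+\beta+\eta+d\beta\eta)}{\big((1+\eta)^2+\beta(1+2\eta)\big)^{d/2}}.
\]
To finish, note that $1+\beta+\eta=(d-1)\beta$ and
\[
1+\beta+\eta+d\beta\eta=(1+\eta)^2+\beta(1+2\eta)=\beta\big(d(d-2)\beta-1\big).\qedhere
\]
\end{proof}

In terms of the Tutte polynomial, the number of acyclic orientations of $G$ is $\mathrm{T}_G(2,0)$, which is at most $\mathrm{T}_G(2,1)=\mathrm{F}(G)$. By \cite{BC22}, for $0\le y\le 1$ the quantity $\mathrm{T}_G(2,y)^{1/n}$ tends to the constant in the conjecture along $d$-regular graphs whose girth tends to infinity. Corollary \ref{Forests} thus gives
\[
\sup_G\ \mathrm{T}_G(2,0)^{1/n}=\sup_G\ \mathrm{T}_G(2,1)^{1/n}=\frac{(d-1)^{d-1}}{(d^2-2d-1)^{d/2-1}},
\]
where $G$ ranges over all $d$-regular graphs and $n$ is its number of vertices.

Letting $q$ tend to zero with $w$ fixed bounds the number of connected spanning subgraphs, or equivalently the all-terminal reliability. Earlier estimates for this number can be found in \cite{BCL}.

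\begin{corollary}\label{Connected}
Let $G$ be a $d$-regular graph with $n$ vertices, where $d\ge 3$. For $w>0$, we have
\[
\sum_{A\subseteq E,\ k(A)=1}w^{|A|}\le\frac{\Phi_d(0,w)^n}{1-r^{d/(d-1)}},
\]
where $r$ is taken at $q=0$.
\end{corollary}

\begin{proof}
Let $q>0$, fix a vertex $v$, and let $a^v$ be the vector with entry $0$ at $v$ and entry $1$ elsewhere. The quantity $u_v$ is nondecreasing in $a$, so it never exceeds its value $u=r^{d/(d-1)}$ at $a=\one$. Integrating the formula of Lemma \ref{Derivative} along the segment from $\tau a^v$ to $\tau\one$, and letting $\tau$ increase to $1$, we find that $\B_G(a^v)\le\B_G(\one)/(1-su)$. Theorem \ref{Bethe} for $a^v$ then gives
\[
\sum_{A\subseteq E}q^{k(A)-1}w^{|A|}\le\frac{\Phi_d(q,w)^n}{1-sr^{d/(d-1)}}.
\]
The root $r$ is continuous at $q=0$ because $f(x)/x$ is strictly decreasing. The claim follows by letting $q\to 0$.
\end{proof}

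For example, when $d=3$ and $w=1$, we have $r=(3-\sqrt5)/2$. A cubic graph with $n$ vertices therefore has at most $1.31\cdot 2.355^n$ connected spanning subgraphs.

\end{document}
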